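\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{vanishing}{Vanishing Theorem}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}
\newtheorem*{monomial}{Monomial Conjecture}
\newtheorem*{orderideal}{Order Ideal Conjecture}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Ht}{height}
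\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\level}{level}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\lot}{\otimes^{\mathrm L}}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ul}[1]{\underline{#1}}

\title{Order ideals, products in Tor and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of grade $d$ and finite projective dimension in a local ring
$(R,m,k)$. Dutta showed that the monomial conjecture is equivalent to the vanishing,
for regular $R$, of products of $d+1$ elements of $\Tor_1^R(R/I,k)$, and also to the
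non-vanishing of an edge homomorphism. We prove over every local ring that all products
of $d+1$ elements of positive degree in $\Tor^R(R/I,k)$ vanish. If $I$ is grade unmixed,
then products of $d$ such elements already vanish, unless $I$ is a complete
intersection. Both bounds are sharp, and both follow from bounds on the
Lusternik--Schnirelmann category in its module form. We deduce that every complete local
domain of embedding codimension two is a complete intersection or a Golod ring. We also
show that the edge homomorphism can vanish when $R$ is singular.
\end{abstract}

\maketitle

\section{Introduction}

This paper strengthens the main results of Dutta's article \cite{D2}, which concern the
following two statements.

\begin{monomial}
(Hochster) If $x_1,\dots,x_n$ is a system of parameters of a local ring, then
$(x_1\cdots x_n)^t$ lies outside $(x_1^{t+1},\dots,x_n^{t+1})$ for all $t>0$.
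\end{monomial}

\begin{orderideal}
(Evans and Griffith) Let $F$ be a finite minimal free resolution over a local ring. If
$e$ is a basis element of $F_i$, $i>0$, then the entries of $\partial e$ generate an
ideal of grade at least $i$.
\end{orderideal}

Let $I=(\ul x)$ be an ideal of grade $d$ in a local ring $(R,m,k)$ of dimension $n$, and
put $\Omega=\Ext^d_R(R/I,R)$. The Koszul complex gives maps
\[
\theta_i\colon K_i(\ul x;R)\otimes k\longrightarrow \Tor_i^R(R/I,k).
\]
The image of $\theta_i$ is spanned by the products of $i$ elements of $\Tor_1^R(R/I,k)$.
Theorems 2.1 and 2.2 of \cite{D2} show that the monomial conjecture is equivalent to
each of the following assertions about \emph{regular} local rings:
\begin{enumerate}
\item[(a)] the order ideal conjecture holds;
\item[(b)] $\theta_{d+1}=0$ for almost complete intersection ideals;
\item[(c)] $\Syz^d(\Omega)$ always has a free summand;
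\item[(d)] the edge homomorphism $\eta_d\colon\Ext_R^{n-d}(k,\Omega)\to\Ext_R^n(k,R)$ is
never zero.
\end{enumerate}
All four are now theorems, by the work of Andr\'e \cite{An}. We ask what happens to them
for ideals of finite projective dimension in arbitrary local rings. It turns out that
(a) persists, that (c) and (d) fail, and that (b) is a special case of two much stronger
statements, which are new for regular rings as well.

To state them, let $T=R[X]$ be a minimal model of $R/I$ over $R$ \cite[\S7.2]{Av}. This
is a DG algebra resolution of $R/I$, free as a strictly graded commutative algebra on
finitely many variables $X_i$ in each degree $i\ge1$, with
$\partial X\subset mT+(X)^2$. Put $C=T\otimes_Rk$ and $\n=(X)C$, so that
$H(C)=\Tor^R(R/I,k)$. Define
\[
c(I)=\inf\{s\ge 0 : \text{the inclusion }\n^{s+1}\to C\text{ is zero in }D(C)\},
\]
where $D(C)$ is the derived category of DG $C$-modules. This is the module form of the
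Lusternik--Schnirelmann category, due to Halperin and Lemaire \cite{HL}. If $c(I)\le s$,
then every cycle in $\n^{s+1}$ is a boundary in $C$. In particular, any product of $s+1$
elements of positive degree in $\Tor^R(R/I,k)$ is zero.

\begin{customthm}{2.2}
Let $I$ be an ideal of grade $d$ and finite projective dimension in a local ring $R$.
Then $c(I)\le d$. In particular, $\Tor^R_{\ge1}(R/I,k)^{d+1}=0$.
\end{customthm}

Our main theorem treats products of exactly $d$ factors. Call $I$ \emph{grade unmixed}
if $\depth R_P=d$ for all $P\in\Ass(R/I)$. In a Cohen--Macaulay ring this is ordinary
unmixedness. In any local ring, a prime ideal of finite projective dimension is grade
unmixed.

\begin{customthm}{2.3}
Let $I$ be a grade unmixed ideal of grade $d>0$ and finite projective dimension in a
local ring $R$. The following statements are equivalent:
\begin{enumerate}
\item $I$ is not generated by a regular sequence;
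\item $c(I)\le d-1$;
\item $\Tor^R_{\ge1}(R/I,k)^{d}=0$;
\item $\theta_d=0$.
\end{enumerate}
\end{customthm}

Both bounds are attained, and unmixedness cannot be dropped; see the remark after the
proof. In Section 3 we first apply the case $d=2$.

\begin{customthm}{3.1}
Let $A$ be a local ring with $\edim A-\dim A=2$ whose completion is unmixed. Then $A$ is
a complete intersection or a Golod ring.
\end{customthm}

Nothing is assumed about the depth of $A$. Thus the homogeneous coordinate ring of any
integral subvariety of codimension two in projective space is Golod or a complete
intersection, and so has a rational Poincar\'e series. In 3.2 we improve the lower bound
of Briggs, Grifo and Pollitz \cite{BGP} for the dimension of cohomological support
varieties. Our last theorem concerns (c) and (d).

\begin{customthm}{3.3}
There are a Cohen--Macaulay local domain $R$ of dimension $6$ and an ideal $I$ of height
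$4$ and finite projective dimension such that $\eta_4=0$ and $\Syz^4(\Omega)$ has no
free summand.
\end{customthm}

We turn to the history of these questions. Evans and Griffith \cite{EG} proved the order
ideal conjecture for rings containing a field. Bruns \cite{Br} obtained $\theta_i=0$ for
$i>d$ over equicharacteristic regular rings; see also \cite[\S9.5]{BH}. These arguments
rest on big Cohen--Macaulay modules, which exist in mixed characteristic by \cite{An}.
In this way the order ideal conjecture follows for all local rings. We record the short
deduction in 2.1 and do not claim it as new. The question of when $\theta_d$ vanishes
was raised by Dutta in \cite{D1}. He proved that it vanishes when $R$ is regular and
$R/I$ satisfies Serre's condition $S_2$, complete intersections being excluded. This is
the closest predecessor of Theorem 2.3. The Artinian case goes back to Wiebe \cite{W}.

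Those results concern products of elements of degree one. For arbitrary products, and
for the category, the known bound over regular $R$ is $\pd_R R/I$, with strict
inequality if $R/I$ is not a complete intersection; see \cite{BoH} and
\cite[\S1.6]{BGP}. For $c(I)$ our theorems replace the projective dimension by the
grade, which can be smaller by any amount. Likewise, Scheja \cite{Sc} proved the
conclusion of Theorem 3.1 when $\edim A-\depth A\le2$, which in codimension two covers
only Cohen--Macaulay rings. Shamash \cite{Sh} proved that rings of codimension one are
Golod.

The proof of Theorem 2.3 takes place on the blow-up of $I$ and borrows two ideas. One is
Roberts' use of vanishing theorems to produce complexes of maximal depth \cite{Ro},
developed further in \cite{IMSW}. The other is the exact Koszul complex on a blow-up,
used by Lipman and Teissier \cite{LT} for the Brian\c con--Skoda theorem and put in
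derived form in \cite{MMRS}.

\medskip
\textbf{Notation.} Local rings are noetherian, and $I$ is a proper ideal. We write
$H^i=H_{-i}$, and $\Sigma$ denotes the shift that raises homological degree by one. For
depth and derived $m$-adic completion of complexes we follow \cite[\S1]{IMSW}. The
derived completion $\widehat M$ has the same local cohomology at $m$ as $M$, and it has
bounded homology if $M$ does. We denote by $T^{[j]}$ and $C^{[j]}$ the spans of the
monomials of length $j$ in the variables $X$.

\section*{Section 2}

\noindent\textbf{2.1} Every local ring $R$ has a flat local extension $R'$ which is
complete, has maximal ideal $mR'$ and has an infinite residue field $k'$. This extension
preserves grade, minimal resolutions, minimal models and grade unmixedness. The ideal
$IR'$ is generated by a regular sequence if and only if $I$ is. A morphism $f$ in $D(C)$
is a retract of $f\otimes_kk'$, so $c(I)\le c(IR')$. Hence \emph{throughout this section
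we assume that $R$ is complete and $k$ is infinite.}

We need a form of the acyclicity lemma which keeps track of associated primes.

\begin{lemma*}
Let $\p$ be a prime ideal of $R$, and put $S=R/\p$ and $g=\depth R_\p$. Let $M$ be a
derived complete complex of $S$-modules with bounded homology such that $H^i_m(M)=0$ for
$i<\dim S$. Let $F$ be a finite free resolution of a finitely generated $R$-module $N$.
Then $H_i(F\otimes_RM)=0$ for $i>g$. Moreover, every $Q\in\Ass H_g(F\otimes_RM)$
satisfies
\[
Q\supset\p,\qquad Q\in\Ass N,\qquad \depth R_Q=g+\dim S_Q .
\]
\end{lemma*}

\begin{proof}
Let $Q\supset\p$ be a prime and let $h=\dim S_Q$. Choose a system of parameters of $S$
whose first $h$ members lie in $Q$. Its Koszul homology on $M$ vanishes in positive
degrees. By Nakayama's lemma for derived complete complexes, the same holds for the
first $h$ members. Hence $\depth M_Q\ge\dim S_Q$; compare \cite[\S2]{IMSW}.

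We may assume that $F\otimes M$ is not exact. Let $s$ be the largest integer with
$H_s(F\otimes M)\neq0$, and let $Q$ be an associated prime of this module. Then
$Q\supset\p$ and $\depth(F\otimes M)_Q=-s$. The Auslander--Buchsbaum formula, for
complexes and then for $N_Q$, gives
\[
s=\pd N_Q-\depth M_Q\le \depth R_Q-\depth N_Q-\dim S_Q\le g-\depth N_Q .
\]
The last step is the standard inequality $\depth R_Q\le\depth R_\p+\dim S_Q$. Thus
$s\le g$. If $s=g$, then $\depth N_Q=0$ and equality holds throughout.
\end{proof}

By Hochster \cite{Ho} and Andr\'e \cite{An}, $S$ has a big Cohen--Macaulay module $B$.
That is, $B\ne mB$ and a system of parameters of $S$ is a regular sequence on $B$. We
always take $B$ to be $m$-adically complete \cite[\S8.5]{BH}, so that the lemma applies
to it. We also fix $b\in B$ and a linear map $\varepsilon\colon B\to k$ with
$\varepsilon(b)=1$.

\begin{remark}
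The order ideal conjecture follows at once. Suppose that the entries of $\partial e$
generate an ideal of grade $g<i$. This ideal lies in a prime $\p$ with
$\depth R_\p=g$. Then $e\otimes b$ is a cycle in $F\otimes B$, and it is a boundary by
the lemma. Since $F$ is minimal, we get $b\in mB$, a contradiction.
\end{remark}

\medskip
\noindent\textbf{2.2} We now bound $c(I)$ for every ideal of finite projective
dimension.

\begin{theorem*}
Let $I$ be an ideal of grade $d$ and finite projective dimension. Then $c(I)\le d$.
\end{theorem*}

\begin{proof}
Choose any prime $P\supset I$ with $\depth R_P=d$. Let $B$ be a big Cohen--Macaulay
module over $S=R/P$, and put $T_S=T\otimes_RS$. Since $\partial X_1\subset P$, the ideal
$\n_S=(X)T_S$ is a DG ideal. Consider the morphisms of DG $T_S$-modules
\[
\beta_s\colon \n_S^s\longrightarrow T\otimes_RB,\qquad z\mapsto z\otimes b .
\]
We show that, for $s\ge d$,
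\begin{equation}\label{crit}
H_s(\beta_s)=0\quad\Longrightarrow\quad c(I)\le s-1 .
\end{equation}

The source of $\beta_s$ lies in degrees $\ge s$. By the lemma in 2.1, its target has no
homology in degrees $>s$. Since $T_S$ is non-negatively graded, a morphism in $D(T_S)$
between such objects is determined by its effect on $H_s$. So $H_s(\beta_s)=0$ gives
$\beta_s=0$ in $D(T_S)$. Composing with $T\otimes\varepsilon$, we see that the natural
map $\n_S^s\to C$ is zero in $D(T_S)$. Its adjoint $\n_S^s\lot_{T_S}C\to C$ is therefore
zero in $D(C)$. As $\n_S^s$ consists of free $S$-modules, we have
\[
\n_S^s\lot_{T_S}C\simeq\n_S^s\lot_Sk\simeq\n^s,
\]
and the adjoint is the inclusion of $\n^s$. This proves \eqref{crit}.

Since $H_{d+1}(T\otimes B)=0$, the theorem is the case $s=d+1$.
\end{proof}

\medskip
\noindent\textbf{2.3} For the main theorem we need the following known result.

\begin{vanishing}
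Let $(S,m)$ be a complete local domain, possibly a field. Let $Y$ be an integral scheme,
projective and surjective over $\Spec S$. Let $\mathcal M$ be a semiample line bundle on
$Y$ which is big on the generic fibre. In positive residue characteristic, let $Y'=Y^+$
be the normalization of $Y$ in an algebraic closure of its function field. In residue
characteristic zero, let $Y'\to Y$ be any projective, surjective, generically finite
morphism with $Y'$ regular and integral. Then
\[
H^i_m\bigl(\RG(Y',\mathcal M^{-1})\bigr)=0\qquad\text{for } i<\dim Y .
\]
\end{vanishing}

The first case is Bhatt's theorem \cite{Bh}, in the form of \cite[Theorem C]{BMP}. The
second is equivalent, by Grothendieck duality and local duality, to Murayama's
\cite[Theorem B(i)]{Mu}. Here and below we use the same letter for a line bundle and its
pull-backs.

\begin{theorem*}
Let $I$ be a grade unmixed ideal of grade $d>0$ and finite projective dimension. The
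following statements are equivalent:
\begin{enumerate}
\item $I$ is not generated by a regular sequence;
\item $c(I)\le d-1$;
\item $\Tor^R_{\ge1}(R/I,k)^{d}=0$;
\item $\theta_d=0$.
\end{enumerate}
\end{theorem*}

\begin{proof}
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear. If $I$ is generated by a
regular sequence, then $\theta_d$ maps onto $\Tor_d^R(R/I,k)=k$, so
$(4)\Rightarrow(1)$. We assume (1) and prove (2), in two cases.

\medskip
\emph{Case 1. For some $P\in\Ass(R/I)$, the ideal $I_P$ is not generated by a regular
sequence.}

Let $\kappa$ be the residue field of $R_P$. We first check that any $d$ elements of
$H_1(T\otimes\kappa)=I_P/PI_P$ have product zero; this is a version of Wiebe's theorem.
By prime avoidance they are the classes of a regular sequence $\ul y$ in $I_P$. The
surjection $R_P/(\ul y)\to R_P/I_P$ lifts to a map of DG algebras
$K(\ul y;R_P)\to T_P$. So if the product is non-zero, this surjection is non-zero on
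$\Tor_d^{R_P}(-,\kappa)$. Both modules have projective dimension $d=\depth R_P$. Hence
the dual of the map on $\Tor_d$ is obtained by tensoring
\[
\Ext^d_{R_P}(R_P/I_P,R_P)\longrightarrow\Ext^d_{R_P}(R_P/(\ul y),R_P)
\]
with $\kappa$. The displayed map is the inclusion of $((\ul y):I_P)/(\ul y)$ in
$R_P/(\ul y)$. It follows that $(\ul y):I_P=R_P$, so $I_P=(\ul y)$, a contradiction.

Now use this prime $P$ in the proof of Theorem 2.2. The module $H_d(\n_S^d)$ is
generated by products of $d$ variables from $X_1$. We have
$(T\otimes B)_P=(T\otimes\kappa)\otimes_\kappa B_P$, so the images of these products in
$H_d(T\otimes B)$ vanish at $P$. By the lemma in 2.1, an associated prime $Q$ of
$H_d(T\otimes B)$ belongs to $\Ass(R/I)$ and satisfies $\depth R_Q=d+\dim S_Q$.
Unmixedness forces $Q=P$. Hence $H_d(\beta_d)=0$, and \eqref{crit} gives $c(I)\le d-1$.

\medskip
\emph{Case 2. For every $P\in\Ass(R/I)$, the ideal $I_P$ is generated by a regular
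sequence.}

\begin{claim}
The analytic spread of $I$ is at least $d+1$.
\end{claim}

\emph{Proof of Claim 1.} We argue as Cowsik and Nori do \cite{CN}. If the claim fails,
$I$ has a reduction $J$ generated by $d$ elements, and these form a regular sequence.
Let $P\in\Ass(R/J)$. Then $P\supset I$ and $\depth R_P=d$. Since
$\pd(R/I)_P\ge\grade I_P\ge d$, we have $P\in\Ass(R/I)$. An ideal generated by a regular
sequence has no proper reduction, so $I_P=J_P$. Thus the submodule $I/J$ of $R/J$ has no
associated prime, and $I=J$. This contradicts (1) and proves the claim.

\smallskip
By Claim 1, the closed fibre of $\Proj R[It]$ contains an integral closed subscheme $Z$
with $\dim Z\ge d$. Let $W$ be an irreducible component of $\Proj R[It]$ containing $Z$,
with its reduced structure. Then $W$ is the blow-up of $IS$, where now $S=R/\p$ for a
minimal prime $\p$ of $R$. The ideal $\cL=I\cO_W$ is an ample line bundle.

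Choose $W'\to W$ and $Z'\to Z$ as in the Vanishing Theorem, together with a morphism
$Z'\to W'$ over $Z\to W$. In positive residue characteristic, $Z^+$ is the reduced
closure of any point of $W^+$ over the generic point of $Z$. In residue characteristic
zero, take $W'$ to be a resolution of singularities \cite{Hi}. Then choose a closed
point in the fibre of $W'$ over the generic point of $Z$, and let $Z'$ be a resolution
of its closure.

Put $M_j=\RG(W',\cL^{-j})$. The generic fibre of $W$ over $S$ is a point, so the
Vanishing Theorem applies to $\cL^j$ for all $j\ge0$. It also applies to $Z$ over $k$
when $j\geq 1$. We obtain
\begin{align}
H^i_m(M_j)&=0\qquad (i<\dim S,\ j\ge0),\label{vW}\\
H^i(Z',\cL^{-j})&=0\qquad (i<d,\ j\ge1).\label{vZ}
\end{align}

The ideal of $T\otimes_R\cO_{W'}$ generated by $\cL$ and $X$ is a DG ideal, because
$\partial X_1\subset I$. Its $d$-th power is
\[
\cN=\bigoplus_{j<d}T^{[j]}\otimes\cL^{d-j}\ \oplus\
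\bigoplus_{j\ge d}T^{[j]}\otimes\cO_{W'} .
\]
Let $\iota\colon\cN\to T\otimes\cO_{W'}$ be the inclusion. Its source and target are
non-negatively graded complexes of vector bundles, so their ordinary and derived
pull-backs agree. Let $\iota'\colon\cN'\to C\otimes_k\cO_{Z'}$ be the pull-back of
$\iota$ to $Z'$.

\begin{claim}
The morphism $\iota'$ is zero in the derived category $D(C\otimes\cO_{Z'})$ of sheaves
of DG modules.
\end{claim}

\emph{Proof of Claim 2.} For a sheaf $\mathcal Q$ of DG $T\otimes\cO_{W'}$-modules put
\[
E(\mathcal Q)=\RHom_{T\otimes\cO_{W'}}(\mathcal Q,\,T\otimes\cO_{W'})\in D(R),
\]
and let $\widehat E(\mathcal Q)$ be its derived completion. Pull-back maps $E(\cN)$ to
the complex $\RHom_{C\otimes\cO_{Z'}}(\cN',C\otimes\cO_{Z'})$. This is a complex of
$k$-vector spaces, hence derived complete, so the map factors through $\widehat E(\cN)$.
It is therefore enough to show that $\iota$ has image zero in $H_0(\widehat E(\cN))$.

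Consider the normalized bar resolution
\[
\cP=T\otimes_R\cU\xrightarrow{\ \simeq\ }\cN,\qquad
\cU=\bigoplus_{q\ge0}\bigl(\Sigma(T/R)\bigr)^{\otimes q}\otimes_R\cN .
\]
The component $\cU_i$ of total degree $i$ is a finite direct sum of bundles $\cL^j$ with
$0\le j\le d$, and $\cU_0=\cL^d$. For degree reasons, $\cP(i)=T\otimes\cU_{\le i}$ is a
DG submodule of $\cP$, and $\cP(i)/\cP(i-1)$ is a finite direct sum of modules
$\Sigma^i(T\otimes\cL^j)$.

Let $F$ be the minimal free resolution of $R/I$. It is homotopy equivalent to $T$, so
\[
\widehat E\bigl(\Sigma^i(T\otimes\cL^j)\bigr)\simeq
\Sigma^{-i}\bigl(F\otimes_R\widehat M_j\bigr).
\]
By \eqref{vW} and the lemma in 2.1, with $g=0$, this complex has homology only in
degrees $\le-i$. Hence each $\widehat E(\cP(i)/\cP(0))$ has homology only in negative
degrees. Derived completion commutes with homotopy limits, so the same is true of
$\widehat E(\cP/\cP(0))$, by the Milnor sequence. Consequently restriction to $\cP(0)$
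gives an injection
\[
H_0(\widehat E(\cN))\hookrightarrow H_0(F\otimes\widehat M_d).
\]
It sends $\iota$ to the image $\widehat\alpha$ of the class
$\alpha\in H_0(F\otimes M_d)$ of the composite
\begin{equation}\label{alpha}
\cL^d\hookrightarrow\cO_{W'}\longrightarrow T\otimes\cO_{W'} .
\end{equation}

To prove $\widehat\alpha=0$, it suffices to show that $\alpha$ vanishes at each
associated prime $Q$ of $H_0(F\otimes\widehat M_d)$. By the lemma, $Q\in\Ass(R/I)$ and
$\dim S_Q=\depth R_Q$. Unmixedness gives $\dim S_Q=d$. The residue field of $S_Q$ is
infinite, so there are $y_1,\dots,y_d\in I$ which generate a reduction of $IS_Q$. They
generate $\cL$ on $W'_Q=W'\times_{\Spec R}\Spec R_Q$. Put $K=K(\ul y;R)$. On $W'_Q$ the
subcomplex
\[
0\to K_d\otimes\cO\to K_{d-1}\otimes\cL\to\cdots\to K_1\otimes\cL^{d-1}\to\cL^d\to0
\]
of $K\otimes\cO$ is exact, being locally a Koszul complex on generators of the unit
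ideal. The map $R\to T$ extends to a map of complexes $K\to T$. So on $W'_Q$ the map
\eqref{alpha} factors through this exact complex. Since cohomology commutes with
localization, $\alpha$ vanishes at $Q$. This proves the claim.

\smallskip
Next we describe $\cN'$. From now on $\cO=\cO_{Z'}$. Since $Z'$ lies over the closed
point, the inclusions $\cL^{j+1}\subset\cL^j$ pull back to zero. Thus $\iota'$ kills the
summands with $j<d$ and is the identity on the others. It factors as
\[
\cN'\xrightarrow{\ \pi\ }\n^d\otimes\cO\xrightarrow{\ \nu\otimes1\ }C\otimes\cO ,
\]
where $\pi$ is the projection and $\nu\colon\n^d\to C$ is the inclusion.

\begin{claim}
There is a non-zero morphism $\gamma\colon\cG\to\cO$ in $D(Z')$ such that
$1\otimes\gamma\colon\n^d\otimes_k\cG\to\n^d\otimes_k\cO$ factors through $\pi$ in
$D(C\otimes\cO)$.
\end{claim}

\emph{Proof of Claim 3.} Minimality of $T$ gives
\[
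\partial T^{[j]}\subset I\,T^{[j-1]}\oplus m\,T^{[j]}\oplus\bigoplus_{i>j}T^{[i]},
\]
where the first component comes from the variables $X_1$. Hence the summands of $\cN'$
with $j>d$ form a DG submodule. The quotient
\[
\overline{\cN}=\bigoplus_{j\le d}C^{[j]}\otimes\cL^{d-j}
\]
is annihilated by $\n$, and only the first component of $\partial$ survives in it. If
$V$ is the $k$-span of $X_1$, this component is contraction with the map
$V\otimes\cO\to\cL$ given by the generators of $I$. The surjection $\pi$ is the
pull-back of the surjection
\[
\bar\pi\colon\overline{\cN}\to(\n^d/\n^{d+1})\otimes\cO
\]
along $\n^d\to\n^d/\n^{d+1}$. So it suffices to find $\gamma\ne0$ such that
$(\n^d/\n^{d+1})\otimes\gamma$ factors through $\bar\pi$ in $D(Z')$.

Write $C=\bigwedge V\otimes k[X_{\ge2}]$. For $0\le a\le d$, each monomial of length
$d-a$ in $X_{\ge2}$ contributes a direct summand of $\overline{\cN}$ which is a shift of
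\[
\cK_a\colon\quad {\textstyle\bigwedge^a}V\otimes\cO\to
{\textstyle\bigwedge^{a-1}}V\otimes\cL\to\cdots\to\cL^a .
\]
We place the term involving $\cL^j$ in cohomological degree $j$. Then $\bar\pi$ is a
direct sum of shifts of the projections $\cK_a\to\bigwedge^aV\otimes\cO$. Let $\cS_a$ be
the kernel of this projection and let
$\delta_a\colon\bigwedge^aV\otimes\cO\to\Sigma\cS_a$ be the connecting morphism.
Together the $\delta_a$ define a morphism $\delta$, which we complete to an exact
triangle
\[
\cG\xrightarrow{\ \gamma\ }\cO\xrightarrow{\ \delta\ }
\cH=\bigoplus_{a=1}^d\Hom_k({\textstyle\bigwedge^a}V,k)\otimes\Sigma\cS_a .
\]
Then $\delta_a\circ(1\otimes\gamma)=0$ for all $a$, which gives the required
factorization.

It remains to see that $\gamma\neq0$. The terms of $\cH$ are finite sums of copies of
$\cL^j$ in cohomological degree $j-1$, for $1\le j\le d$. By \eqref{vZ},
\[
\Hom_{D(Z')}(\Sigma^{1-j}\cL^j,\cO)=H^{j-1}(Z',\cL^{-j})=0\qquad(1\le j\le d).
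\]
Hence $\Hom_{D(Z')}(\cH,\cO)=0$. So $\delta$ has no left inverse, which means that
$\gamma\ne0$. This proves the claim.

\smallskip
By Claims 2 and 3, the morphism $\nu\otimes\gamma\colon\n^d\otimes\cG\to C\otimes\cO$ is
zero. Therefore its adjoint
\[
\n^d\longrightarrow\RHom_{Z'}(\cG,C\otimes\cO)\simeq C\otimes_k\RHom_{Z'}(\cG,\cO)
\]
is zero in $D(C)$; the isomorphism holds because $H(C)$ is finite dimensional. This
adjoint is $\nu$ followed by $C\otimes\gamma$, where $\gamma$ is viewed as a non-zero
morphism $k\to\RHom_{Z'}(\cG,\cO)$ in $D(k)$. Such a morphism has a left inverse. Hence
$\nu=0$ in $D(C)$, that is, $c(I)\le d-1$.
\end{proof}

\begin{remark}
The following examples lie in power series rings over a field, and their Tor algebras
are computed by the K\"unneth formula. The ideals $(xy,xz,w_2,\dots,w_d)$ and
$(x^2,xy,w_2,\dots,w_d)$ have height $d$ and $\theta_d\ne0$, and neither is a complete
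intersection. The first is radical and the second has a single minimal prime. So Theorem
2.2 is sharp, and Theorem 2.3 fails if either components of larger height or embedded
components are allowed. For $d\ge2$, the maximal minors of a generic $2\times3$ matrix
together with $d-2$ further variables generate a prime ideal of height $d$ with
$\theta_{d-1}\ne0$. So the bound $d-1$ is sharp too.
\end{remark}

\section*{Section 3}

\noindent\textbf{3.1} Let $A$ be a local ring with residue field $k$. Write
$\widehat A=R/I$, with $R$ regular of dimension $n$ and $I\subset m^2$. Recall that $A$
is \emph{Golod} if
\[
\sum_{i\ge0}\dim_k\Tor_i^A(k,k)\,t^i=
\frac{(1+t)^n}{1-\sum_{i\ge1}\dim_k\Tor_i^R(R/I,k)\,t^{i+1}} .
\]

\begin{theorem*}
If $\edim A-\dim A=2$ and $\widehat A$ is unmixed, then $A$ is a complete intersection
or a Golod ring.
\end{theorem*}

\begin{proof}
The ideal $I$ is unmixed of height two. Suppose that it is not a complete intersection.
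By Theorem 2.3, every cycle in $\n^2$ is a boundary in $C$. Let $K$ be the Koszul
complex on a regular system of parameters of $R$. There are quasi-isomorphisms of DG
algebras
\[
K\otimes_R\widehat A\longleftarrow K\otimes_RT\longrightarrow C .
\]
If a cycle of $K\otimes T$ is a sum of products of two elements of positive degree, then
it maps into $\n^2$, and so it is a boundary.

Choose cycles $\mu(h)$ representing the members $h$ of a homogeneous basis of
$H_{\ge1}(K\otimes T)$. By induction on $s\geq2$ we can solve
\[
\partial\mu(h_1,\dots,h_s)=
\sum_{j=1}^{s-1}\overline{\mu(h_1,\dots,h_j)}\,\mu(h_{j+1},\dots,h_s),
\qquad \bar u=(-1)^{\deg u+1}u,
\]
because the right side is a cycle of the kind just described. Thus $\mu$ is a trivial
Massey operation. Its image is a trivial Massey operation on the Koszul complex of
$\widehat A$. By Golod's theorem \cite[Theorem 5.2.2]{Av}, a ring whose Koszul complex
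has such an operation is Golod.
\end{proof}

\medskip
\noindent\textbf{3.2} Keep the presentation $\widehat A=R/I$, and let $r$ be the minimal
number of generators of $I$. A complex $M$ of $A$-modules with non-zero finitely
generated total homology has a cohomological support variety
$\mathrm V_A(M)\subset\mathbb A^r_k$. Theorem A of \cite{BGP} gives
$\dim\mathrm V_A(M)\ge r-\pd_RR/I$. Combining the method of that paper with Section 2,
we can replace the projective dimension by the height.

\begin{proposition*}
We have $\dim\mathrm V_A(M)\ge r-\Ht I$. The inequality is strict if $\widehat A$ is
unmixed and is not a complete intersection.
\end{proposition*}

\begin{proof}
Put $c=c(I)$. By Theorems 2.2 and 2.3 it suffices to show that $\mathrm V_A(M)$ has
codimension at most $c$. Let $L$ be a bounded below, degreewise finite, semifree DG
$C$-module representing $k\lot_R\widehat M$. The map $C\to C/\n^{c+1}$ has a left
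inverse in $D(C)$, so $L$ is a retract of $L/\n^{c+1}L$. As $H(L)$ is bounded, $L$ is
also a retract of a soft truncation of this module in a large degree. The truncation is
finite dimensional and is killed by $\n^{c+1}$. Hence $\level^k_\Lambda L\le c+1$ over
$\Lambda=k[X_1]$, in the sense of \cite{ABIM}.

By \cite[\S2]{BGP}, $\mathrm V_A(M)$ is the support of the homology of the DG module
$L'=\RHom_\Lambda(k,L)$ over $G=k[\chi_1,\dots,\chi_r]$, and
$\level_G^GL'=\level^k_\Lambda L$. By \cite[Theorem 5.1]{ABIM}, the annihilator of
$H(L')$ has height at most $\level^G_GL'-1$, which is at most $c$.
\end{proof}

\medskip
\noindent\textbf{3.3} Finally we consider statements (c) and (d) of the introduction.
Over a Cohen--Macaulay ring of dimension $n$, the edge homomorphism $\eta_d$ is obtained
by applying $\Ext^n_R(k,-)$ to the natural composite
$\Sigma^{-d}\Omega\to\RHom_R(R/I,R)\to R$.

\begin{theorem*}
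Let $(x_{ij})$ be a generic $3\times4$ matrix over a field $k$, and let $R$ be the
localization of $k[x_{ij}]/I_2(x_{ij})$ at the origin. Then $R$ has an ideal $I$ of
height $4$ and finite projective dimension such that $\eta_4=0$ and $\Syz^4(\Omega)$ has
no free summand.
\end{theorem*}

\begin{proof}
The ring $R$ is a Cohen--Macaulay domain of dimension $6$, and its punctured spectrum
$U$ is regular. Its canonical module is $\omega=(x_{11},x_{21},x_{31})$
\cite[Theorem 8.8]{BV}. Let $P_0$ be the ideal generated by the last three columns and
let $P=P_0+(x_{31})$. Then $R/P$ is regular with parameters $x_{11},x_{21}$, and
$\Ht P=4$. Choose a regular sequence $\ul y=y_1,\dots,y_4$ in $P$ which generates
$PR_P$.

We first show that $P$ has the two stated properties. Then we find an ideal of finite
projective dimension with the same $\Omega$.

\smallskip
\emph{Step 1.} The module $\Omega=\Ext^4_R(R/P,R)=\Hom_R(R/P,R/(\ul y))$ has rank one
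and depth two over $R/P$, so $\Omega\cong R/P$. Let $\varphi\colon\Sigma^{-4}\Omega\to R$
be any morphism in $D(R)$. Applying $\RHom_R(-,\omega)$ gives a homomorphism
$\psi\colon\omega\to R/P$, and duality identifies $\Ext^6_R(k,\varphi)$ with
$\Hom_R(\psi,k)$. The $R/P$-module $\omega/P\omega$ has rank one, and its torsion-free
quotient is the non-principal ideal $(x_{11},x_{21})$. So $\psi$ is not surjective, and
$\Ext^6_R(k,\varphi)=0$. In particular $\eta_4=0$.

A free summand of $\Syz^4(\Omega)$ would give a morphism $\varphi$ for which
$k\lot_R\varphi$ is a split surjection. Since $\RHom_R(k,R)$ is a complex of $k$-vector
spaces, $\RHom_R(k,R)\lot_R\varphi$ would be a split surjection too. This morphism
factors through $\RHom_R(k,\varphi)$. So $\Ext^6_R(k,\varphi)$ would map onto
$\Ext^6_R(k,R)\ne0$, a contradiction.

It now suffices to find an ideal $I\subset P$ of finite projective dimension such that
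$P/I$ has grade at least $5$, for then $\Ext^4_R(R/I,R)\cong\Omega$.

\smallskip
\emph{Step 2.} Each of $R/(\ul y)$ and $R/P$ is the cokernel of an injective
endomorphism of a finitely generated module. So $N=P/(\ul y)$ has class zero in
$G_0(U)=K_0(U)$. A perfect complex on $U$ extends to $\Spec R$ when its class in $K_0$
does \cite[5.2.2]{TT}. Hence there is a perfect complex $L$ over $R$ with
$L|_U\simeq N|_U$. It is supported on $V(\ul y)$.

Extend $\ul y$ to a regular sequence $\ul y,h$ in $m$, and put
$\fa_q=(y_1^q,\dots,y_4^q,h^q)$. Let $L'$ be a perfect complex supported on $V(\ul y)$
such that $H^s(L')$ is killed by a power of $h$. Each element of $H^s(L')$ lifts to
\[
H^s_{(h)}(L')=H^s_{\fa_1}(L')=\varinjlim_q\Ext^s_R(R/\fa_q,L').
\]
So there is a morphism $\Sigma^{-s}(R/\fa_q)^e\to L'$ which is surjective on $H^s$.
Passing to its cone kills $H^s$, changes no other cohomology except $H^{s-1}$, and does
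not change $L'_h$.

The module $N$ is Cohen--Macaulay, so $H^s(\RHom_R(L,R))$ has finite length for $s>4$.
Apply the operation above to $\RHom_R(L,R)$, from the top degree down to $s=5$, and
dualize back. We may thus assume $\pd L\le4$. Next apply it to $L$, from the top degree
down to $s=2$. This keeps $\pd L\le4$, since $\Sigma^{1-s}R/\fa_q$ has projective
dimension $6-s$. We still have $L_h\simeq N_h$.

For $s=1$, take $\Sigma^{-1}(R/\fa_q)^e\to L$ as above. Put $\ul y^{(0)}=\ul y$. Since
$\Ht\fa_q=5$, prime avoidance gives sequences $\ul y^{(1)},\dots,\ul y^{(e)}$ of length
four in $\fa_q$ such that any five of the elements $y^{(i)}_j$, $0\le i\le e$, form a
regular sequence. Let $E$ be the cone of the composite
\[
\bigoplus_{i=1}^e\Sigma^{-1}R/(\ul y^{(i)})\longrightarrow
\Sigma^{-1}(R/\fa_q)^e\longrightarrow L .
\]
Then $E$ is represented by a free complex in homological degrees $0,\dots,4$, and its
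support has codimension at least $4$. By the acyclicity lemma, $E$ is a module of
projective dimension at most $4$. All its associated primes have height $4$.

\smallskip
\emph{Step 3.} Put $z_j=\prod_{i=0}^ey_j^{(i)}$. Then $\ul z=z_1,\dots,z_4$ is a regular
sequence. Let
\[
E'=E\oplus\bigoplus R/(y_1^{(i_1)},\dots,y_4^{(i_4)}),
\]
where the sum runs over the quadruples $(i_1,\dots,i_4)$ whose entries are not all
equal. The associated primes of $E'$ are among the minimal primes $Q$ of $(\ul z)$. Each
such $Q$ contains exactly one factor of each $z_j$, and if it contains $\ul y$ then it
does not contain $h$. It follows that $E'_Q\cong(R/(\ul z))_Q$ for $Q\ne P$, while
$E'_P=N_P=0$.

So $E'$ embeds in the total ring of fractions of $R/(\ul z)$. Clearing denominators, we
get $E'\cong I/(\ul z)$ for an ideal $I$, which has finite projective dimension.
Comparing lengths gives $I_Q=R_Q$ for the minimal primes $Q\ne P$ of $(\ul z)$, and
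$I_P=(\ul z)_P=PR_P$. Thus $I\subset P$ and $P/I$ has grade at least $5$, as required.
\end{proof}

\begin{remark}
The ideal $I$ above is not unmixed. Otherwise it would equal $P$, and then $R/P$, and
hence $k$, would have finite projective dimension over $R$. We do not know whether (c)
and (d) hold for unmixed ideals of finite projective dimension in Cohen--Macaulay local
rings.
\end{remark}

\end{document}
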